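# A short proof of the Chen–Li–Lü characterizations of multi-transitivity, Δ-transitivity and multi-minimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Lü characterized weak and strong mixing, multi-transitivity, Δ-transitivity and multi-minimality by the times at which one orbit enters open sets. We give a short, self-contained proof. It rests on one observation: a closed set that is invariant under $f^{a_1}\times\dots\times f^{a_r}$, and is contained in its image under each one-coordinate map, is invariant under each of these maps. The proof also gives a stronger criterion: for the transitivity properties, only $r$ of the infinitely many conditions in the original characterization need to be checked.

## 1. Introduction

### Definitions

Let $\mathbb N=\{1,2,\dots\}$ and $\mathbb Z_+=\mathbb N\cup\{0\}$. Let $f$ be a continuous self-map of a non-empty space $X$. "Opene" means open and non-empty. Put
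$$N(x,U)=\{n\in\mathbb N: f^nx\in U\},\qquad N(U,V)=\{n\in\mathbb N:U\cap f^{-n}V\ne\emptyset\}.$$
A point $x$ is *transitive* if $\{f^nx:n\in\mathbb N\}$ is dense. The set of such points is $\operatorname{Trans}(f)$. The map $f$ is *transitive* if $N(U,V)\ne\emptyset$ for all opene $U,V$, and *strongly mixing* if all these sets are cofinite. It is *weakly mixing* if $f\times f$ is transitive.

For $\mathbf a\in\mathbb N^r$ let $T=f^{a_1}\times\dots\times f^{a_r}$. The map $f$ is

- *$\mathbf a$-transitive* if $T$ is transitive;
- *$\Delta$-$\mathbf a$-transitive* if some $(x,\dots,x)$ is a transitive point of $T$;
- *$\mathbf a$-minimal* if $T$ is minimal.

It is *multi-transitive*, *$\Delta$-transitive* or *multi-minimal* if the respective property holds for $\mathbf a=(1,2,\dots,r)$ and all $r$. It is *strongly multi-transitive* if it is $\mathbf a$-transitive for all vectors $\mathbf a$ of all lengths.

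Let $\mathcal F$ be an upward closed family of subsets of $\mathbb N$. Write $\operatorname{Trans}_{\mathcal F}(f)$ for the set of $x$ such that $N(x,U)\in\mathcal F$ for all opene $U$. The map $f$ is *$\mathcal F$-transitive* if $N(U,V)\in\mathcal F$ for all opene $U,V$, and *$\mathcal F$-central* if this holds whenever $U=V$. It is *$\mathcal F$-mixing* if $f\times f$ is $\mathcal F$-transitive.

Let $\mathcal F_t$ be the family of thick sets (those containing arbitrarily long intervals), and $\mathcal F_{cf}$ the family of cofinite sets. A set is *syndetic* if it meets every interval of some fixed length in $\mathbb N$. Differences of sets are always intersected with $\mathbb N$. Define
$$\begin{aligned}
\nabla\mathcal F&=\{F: F-F\in\mathcal F\},\\
\mathcal F[\mathbf a]&=\{F:\ \{k\in\mathbb N:k\mathbf a+\mathbf n\in F^r\}\text{ is non-empty for all }\mathbf n\in\mathbb Z_+^r\},\\
\mathcal F_s[\mathbf a]&=\{F:\ \{k\in\mathbb N:k\mathbf a+\mathbf n\in F^r\}\text{ is syndetic for all }\mathbf n\in\mathbb Z_+^r\}.
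\end{aligned}$$
Finally, $\mathcal F[\infty]=\bigcap_r\mathcal F[(1,2,\dots,r)]$ and $\mathcal F_s[\infty]=\bigcap_r\mathcal F_s[(1,2,\dots,r)]$.

### The theorem

The following statement collects the main results of [1] (Theorems 3.7, 4.9, 4.11, 4.12, 5.8, 5.9, 6.5 and 6.6). They answered questions of Li [9] and of Kwietniak and Oprocha [8].

**Theorem A (Chen–Li–Lü).** *Let $X$ be a compact metric space and $\mathbf a\in\mathbb N^r$. In each row below, $f$ has the stated property if and only if $\operatorname{Trans}_{\mathcal F}(f)\neq\emptyset$. In that case $\operatorname{Trans}_{\mathcal F}(f)$ is as in the last column.*

| | Property | $\mathcal F$ | $\operatorname{Trans}_{\mathcal F}(f)$ |
|---|---|---|---|
| 1 | $\Delta$-$\mathbf a$-transitive | $\mathcal F[\mathbf a]$ | residual |
| 2 | $\Delta$-transitive | $\mathcal F[\infty]$ | residual |
| 3 | $\mathbf a$-minimal | $\mathcal F_s[\mathbf a]$ | $X$ |
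| 4 | multi-minimal | $\mathcal F_s[\infty]$ | $X$ |
| 5 | $\mathbf a$-transitive | $\nabla\mathcal F[\mathbf a]$ | $\operatorname{Trans}(f)$ |
| 6 | multi-transitive | $\nabla\mathcal F[\infty]$ | $\operatorname{Trans}(f)$ |
| 7 | weakly mixing | $\nabla\mathcal F_t$ | $\operatorname{Trans}(f)$ |
| 8 | strongly multi-transitive | $\nabla(\mathcal F[\infty]\cap\mathcal F_t)$ | $\operatorname{Trans}(f)$ |
| 9 | strongly mixing | $\nabla\mathcal F_{cf}$ | $\operatorname{Trans}(f)$ |

*Moreover, properties 5 and 6 are equivalent to $\mathcal F[\mathbf a]$-transitivity and $\mathcal F[\infty]$-transitivity respectively. Property 8 is equivalent to "weakly mixing and multi-transitive", and also to $\mathcal F[\infty]$-mixing.*

### Previous proofs

The simplest proof I know of is the original one, which is spread over [1] and its companion [2]. Its main step applies transitivity $r-1$ times to build a non-empty set
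$$U_1\cap f^{-\ell_1}U_2\cap\dots\cap f^{-(\ell_1+\dots+\ell_{r-1})}U_r,$$
and then chooses an offset $\mathbf n$ that cancels the partial sums of the $\ell_j$. This is done once for row 1 and once for row 3. For row 5 it is done twice, with coordinated gaps [2, §4]. The later non-autonomous version [11] uses the same construction.

The original proof also uses:

- translation invariance of $\mathcal F[\mathbf a]$;
- Akin's lemma relating $\mathcal F$-central and $\mathcal F$-transitive maps [3];
- an open-set criterion for $\Delta$-transitivity, following Moothathu [10];
- Furstenberg's theorems that weak mixing gives transitivity of all finite Cartesian powers and is equivalent to $\mathcal F_t$-transitivity [5].

### What is new

We replace the construction by a short invariance lemma for orbit closures. No gaps are chosen, no offsets are computed, and none of the four results just listed is assumed. Row 3 becomes a corollary of row 1, and Furstenberg's theorems come out as a special case.

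The lemma gives a sharper statement, on an arbitrary topological space. Let $\mathbf e_1,\dots,\mathbf e_r$ be the unit vectors, and put
$$\mathcal E[\mathbf a]=\{F:\text{ for each } i\le r\text{ there is }k\in\mathbb N\text{ with }k\mathbf a+\mathbf e_i\in F^r\}.$$
Clearly $\mathcal F[\mathbf a]\subset\mathcal E[\mathbf a]$.

**Theorem B.** *Let $f$ be a continuous self-map of a topological space $X$, with a transitive point $x$. Let $\mathbf a\in\mathbb N^r$, $T=f^{a_1}\times\dots\times f^{a_r}$ and $p=(x,\dots,x)$.*

**(I)** *The following are equivalent:*

- (a) *$p$ is a transitive point of $T$;*
- (b) *$N(x,U)\in\mathcal F[\mathbf a]$ for all opene $U$;*
- (c) *$N(x,U)\in\mathcal E[\mathbf a]$ for all open $U\ni x$.*

**(II)** *The following are equivalent:*

- (a) *$T$ is transitive;*
- (b) *$N(U,V)\in\mathcal F[\mathbf a]$ for all opene $U,V$;*
- (c) *$N(U,U)\in\mathcal E[\mathbf a]$ for all open $U\ni x$.*

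For example, $(x,x)$ has a dense orbit under $f\times f^2$ exactly when, for each open $U\ni x$, the set $N(x,U)$ contains a pair $\{k+1,2k\}$ and a pair $\{l,2l+1\}$.

For $\mathbf a=(1,1)$, condition (II)(c) is the known criterion for weak mixing by two consecutive return times (see [7] and [4]). I have not found the conditions (c) for general $\mathbf a$ in the literature.

## 2. Proof of Theorem B

A continuous map with dense range sends dense sets to dense sets. Hence:

$(*)$ *A continuous map that has dense range and commutes with $g$ maps $\operatorname{Trans}(g)$ into itself.*

Since $x$ is transitive, $f$ has dense range, so every $f^jx$ is transitive. In particular, our definition of a transitive point agrees with the definition $\omega(x,f)=X$ used in [1].

Let $S_i:X^r\to X^r$ apply $f$ in the $i$-th coordinate and fix the others. These maps commute. For $\mathbf n\in\mathbb Z_+^r$ write $S^{\mathbf n}=S_1^{n_1}\cdots S_r^{n_r}$, so that $T=S^{\mathbf a}$. Each $S^{\mathbf n}$ has dense range. For each $\mathbf m\in\mathbb Z_+^r$,
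$$\{S^{\mathbf m+\mathbf n}p:\mathbf n\in\mathbb Z_+^r\}\ \text{ is dense in }X^r,\tag{1}$$
because this set is a product of dense orbits. Directly from the definitions,
$$k\mathbf a+\mathbf n\in N(x,U)^r\iff S^{\mathbf n}T^kp\in U^r,\tag{2}$$
$$k\mathbf a+\mathbf n\in N(U,V)^r\iff S^{\mathbf n}T^k(U^r)\text{ meets }V^r.\tag{3}$$

**Lemma.** *Let $A\subset X^r$ and $L=\overline{\bigcup_{k\ge1}T^kA}$. If $A\subset\overline{S_iL}$ for all $i$, then $S_iL\subset L$ for all $i$. If in addition $A$ contains some $S^{\mathbf m}p$, then $L=X^r$.*

*Proof.* We have $TL\subset L$. So $\overline{S_iL}$ is a closed $T$-invariant set containing $A$, and it therefore contains $L$. The continuous maps $R$ satisfying $L\subset\overline{RL}$ are closed under composition, so they include every $S^{\mathbf n}$. Taking $R=S^{\mathbf a-\mathbf e_i}$ gives
$$S_iL\ \subset\ \overline{S_iRL}\ =\ \overline{TL}\ \subset\ L .$$
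If $S^{\mathbf m}p\in A$, then $L$ contains $S^{\mathbf m+\mathbf a+\mathbf n}p$ for all $\mathbf n$, so $L=X^r$ by (1). ∎

In both parts of Theorem B, (b)⇒(c) is trivial.

**Part (I).** (a)⇒(b). By $(*)$, each $S^{\mathbf n}p$ is a transitive point of $T$, so its orbit enters $U^r$. Apply (2).

(c)⇒(a). The sets $U^r$ with $U\ni x$ open form a neighbourhood base at $p$. By (2), condition (c) is thus the hypothesis of the Lemma for $A=\{p\}$. Hence the orbit of $p$ is dense.

**Part (II).** (a)⇒(b). The set $(S^{\mathbf n})^{-1}(V^r)$ is opene, so it meets some $T^k(U^r)$. Apply (3).

(c)⇒(a). Let $A\subset X^r$ be opene, and define $L$ as in the Lemma. Fix $i$ and an opene $W\subset A$. By (1) and continuity, there are $\mathbf m$ and an open $U\ni x$ with $S^{\mathbf m}(U^r)\subset W$. By (c) and (3), some $S_iT^k(U^r)$ meets $U^r$. Applying $S^{\mathbf m}$, we see that $S_iT^kW$ meets $W$, so $S_iL$ meets $W$.

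As $W$ was arbitrary, $A\subset\overline{S_iL}$. Also $S^{\mathbf m}p\in A$, so the Lemma gives $L=X^r$. Since this holds for every opene $A$, the map $T$ is transitive. ∎

## 3. Proof of Theorem A

Every family in the table consists of non-empty sets, so $\operatorname{Trans}_{\mathcal F}(f)\subset\operatorname{Trans}(f)$.

We also recall Birkhoff's observation. For a continuous self-map $g$ of a compact metric space, $\operatorname{Trans}(g)=\bigcap_B\bigcup_{k\ge1}g^{-k}B$, where $B$ runs over a countable base of opene sets. So $\operatorname{Trans}(g)$ is a $G_\delta$ set. By Baire's theorem it is dense if $g$ is transitive.

### Rows 1 and 2

If $(x,\dots,x)$ is transitive for $T$, then $x$ is transitive for $f$. So Theorem B(I) gives
$$\operatorname{Trans}_{\mathcal F[\mathbf a]}(f)=\{x:(x,\dots,x)\in\operatorname{Trans}(T)\}.\tag{4}$$
The right side is a $G_\delta$ set, and it is $f$-invariant by $(*)$ applied to $f\times\dots\times f$. If it is non-empty, it contains a dense orbit, and so is residual. This proves row 1. Intersecting over $\mathbf a=(1,2,\dots,r)$ and using Baire's theorem gives row 2.

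### Rows 3 and 4

We combine (4) with the classical argument linking minimality to syndetic returns [6].

Suppose $T$ is minimal and $U$ is opene. By compactness, finitely many sets $T^{-j}(U^r)$ cover $X^r$. So every point, in particular every $S^{\mathbf n}(x,\dots,x)$, enters $U^r$ at a syndetic set of times. By (2), $\operatorname{Trans}_{\mathcal F_s[\mathbf a]}(f)=X$.

Conversely, let $x\in\operatorname{Trans}_{\mathcal F_s[\mathbf a]}(f)$. By (4), $p=(x,\dots,x)$ has a dense $T$-orbit. Let $K$ be a closed neighbourhood of $p$. By (2) with $\mathbf n=\mathbf 0$, the point $p$ returns to $K$ syndetically. So for some $M$ the closed set $\bigcup_{j=0}^MT^{-j}K$ contains the orbit of $p$, and hence equals $X^r$. Thus every orbit closure contains $p$, and therefore equals $X^r$.

This proves row 3. Intersecting over $\mathbf a=(1,2,\dots,r)$ gives row 4.

### Rows 5–9

Each remaining condition in Theorem A implies that $f$ has a transitive point, either directly or by Birkhoff's observation. So assume that it has one. For any transitive $x$ and opene $U,V$,
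$$N(U,V)=N(x,V)-N(x,U),$$
since the open set $U\cap f^{-n}V$ is non-empty exactly when it contains some $f^jx$ with $j\ge1$. As $N(x,V)$ is infinite, this standard identity shows that $f$ is transitive. It also shows, for each family $\mathcal G$ of non-empty sets, that
$$\operatorname{Trans}_{\nabla\mathcal G}(f)=\begin{cases}\operatorname{Trans}(f)&\text{if $f$ is $\mathcal G$-central,}\\ \emptyset&\text{otherwise.}\end{cases}$$
So in a row with $\mathcal F=\nabla\mathcal G$, we must show that the property is equivalent to being $\mathcal G$-central.

**Rows 5 and 6.** This is immediate from Theorem B(II). So are the equivalences with $\mathcal F[\mathbf a]$-transitivity and $\mathcal F[\infty]$-transitivity.

**Row 7.** Let $\mathbf 1_r=(1,\dots,1)\in\mathbb N^r$. For $r\ge2$, the family $\mathcal E[\mathbf 1_r]$ consists of the sets containing two consecutive integers, so it does not depend on $r$. By Theorem B(II), a weakly mixing map is therefore $\mathcal F[\mathbf 1_r]$-transitive for all $r\ge2$. The offsets $(0,1,\dots,r-1)$ show that every $N(U,V)$ is thick. Conversely, $\mathcal F_t\subset\mathcal E[\mathbf 1_2]$, so an $\mathcal F_t$-central $f$ is weakly mixing.

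**Row 8.** By rows 6 and 7, $f$ is $(\mathcal F[\infty]\cap\mathcal F_t)$-central exactly when it is multi-transitive and weakly mixing. Strong multi-transitivity clearly implies both properties.

For the converse we use one instance of Furstenberg's intersection trick [5]. Assume both properties, and fix $\mathbf a$ and an opene $U$. By row 7 there is $j$ such that $U'=U\cap f^{-j}U$ and $U''=U\cap f^{-j-1}U$ are non-empty. If $y\in U'$ and $f^ny\in U''$, then the points $y$ and $f^jy$ show that $n,n+1\in N(U,U)$. Multi-transitivity gives $k$ with $k,2k,\dots,(\max_i a_i)k\in N(U',U'')$. Hence $N(U,U)\in\mathcal E[\mathbf a]$, and $f$ is $\mathbf a$-transitive by Theorem B(II).

By row 6 applied to $f\times f$, the map $f$ is $\mathcal F[\infty]$-mixing exactly when it is $(1,1,2,2,\dots,r,r)$-transitive for all $r$. This follows from strong multi-transitivity, and it implies weak mixing and multi-transitivity. So it too is equivalent to property 8.

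**Row 9.** A strongly mixing map is $\mathcal F_{cf}$-central by definition. The converse is the usual translation argument (cf. [3]). Given opene $U,V$, choose $m$ with $W=U\cap f^{-m}V\neq\emptyset$. Then $N(U,V)\supset N(W,W)+m$, which is cofinite. ∎

**Remark.** Outside rows 3 and 4, we used only that $X$ and its finite powers are Baire spaces with a countable base. The other rows therefore hold on Polish spaces. This includes the application to operators on separable Fréchet spaces in [1, Remark 3.8].
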